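# Exact perturbations and a nonlinear completion of extrinsic-curvature dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nash–Greene embeddings reproduce a time-dependent dark energy equation of state (EoS) $w(a)$, but their perturbations have so far been described by a prescribed response with a free amplitude $\beta_0$. We solve the linearized Einstein–Codazzi equations for an arbitrary bending history. The scalar extrinsic sector reduces to one first-order equation, with no free coupling and no singularity at $w=-1$. The $\beta_0$ prescription satisfies these equations only in the $\Lambda$CDM limit. For pressureless matter, the growth and lensing functions of the growing mode are scale independent and obey $2(1+3w)(\Sigma-1)=3(1+w)(\mu-1)$. For recently fitted histories, analytic bounds give $\Sigma=1$ and $1.03<\mu<1.11$ at the phantom crossing. The full Codazzi condition, however, forbids gravitational waves unless $w\equiv-1$. We remove this obstruction with a covariant, determined system that has local solutions for analytic data without symmetry. It propagates gravitational waves at the speed of light and contains the exact scalar solution as an attractor.

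## I. Introduction

Higher-dimensional gravity suggests that part of the cosmic energy budget may reflect the way spacetime sits inside a larger space. In the Randall–Sundrum and Dvali–Gabadadze–Porrati models [1,2], junction conditions tie the extrinsic curvature to the sources on the brane. The program of Maia and collaborators [3,4], based on the embedding theorems of Nash and Greene [5], keeps it as an independent field subject to the Codazzi equation. Its quadratic contribution to the Einstein equations then behaves as dark energy (DE).

The DESI indications of evolving DE [6] have renewed interest in this scenario. After studies with constant EoS [7,8], Capistrano, Silva, Nunes, Luongo and Kumar [9] mapped a general bending history onto $w(a)$ and fitted it to data, finding a phantom crossing at $z\simeq0.4$–$0.5$. They prescribed the perturbation of the extrinsic term and left its compatibility with the Codazzi and Bianchi identities open. Their response vanishes on subhorizon scales, and they identify a subhorizon extension as necessary for tests with growth and lensing.

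Related results exist for Codazzi tensors in other settings. Derdziński and Shen [10], and Mantica and Molinari [11], obtained algebraic restrictions on the curvature of spaces carrying such tensors. Feng and Chen [12] argued that nontrivial examples should not exist on generic spacetimes. In Cotton gravity, where a Codazzi tensor enters the field equations linearly, Xia et al. [13] solved the scalar perturbations on a $\Lambda$CDM background.

Here we derive the response of the embedding model for every $w(a)$, without a closure ansatz or a quasi-static approximation. We then identify the part of the Codazzi equation that conflicts with gravitational radiation, and construct a nonlinear system that avoids the conflict while preserving the scalar solution.

Section II sets out the field equations. Section III solves the scalar system, and Sec. IV derives growth and lensing. Section V treats gravitational waves and the nonlinear completion. Section VI applies the results to the histories of Ref. [9], and Sec. VII concludes.

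## II. Embedding equations and FLRW background

We use signature $(-,+,+,+)$ and the curvature sign for which general relativity (GR) reads $G_{\mu\nu}=8\pi GT_{\mu\nu}$. The four-dimensional equations of Ref. [9], which we take as the definition of the model, are then

$$G_{\mu\nu}+Q_{\mu\nu}=8\pi G\,T_{\mu\nu},\tag{1}$$

$$C_{\mu\nu\rho}\equiv\nabla_\mu k_{\nu\rho}-\nabla_\nu k_{\mu\rho}=0.\tag{2}$$

Here $k_{\mu\nu}$ is the extrinsic curvature, $h=k^\mu{}_\mu$, $K^2=k^{\mu\nu}k_{\mu\nu}$, and

$$Q_{\mu\nu}=k_\mu{}^\rho k_{\rho\nu}-hk_{\mu\nu}+\tfrac12(h^2-K^2)g_{\mu\nu}.$$

Direct differentiation gives

$$\nabla_\mu Q^\mu{}_\nu=k^{\mu\rho}C_{\mu\nu\rho}+(k^\rho{}_\nu-h\delta^\rho_\nu)\,C_{\mu\rho}{}^{\mu},\tag{3}$$

so Eq. (2) implies the known conservation of $Q_{\mu\nu}$.

Reference [9] also introduces an auxiliary Gupta equation with an unspecified source. Once $k_{\mu\nu}$ is known, that equation defines the source. Any condition imposed on the source can only discard some of the solutions found below.

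Consider a metric $ds^2=-N^2dt^2+\gamma_{ij}dx^idx^j$, with unit normal $n$, spatial derivative $D_i$, expansion tensor $\theta_{ij}=\dot\gamma_{ij}/2N$ and trace $\Theta$. We decompose

$$k_{nn}=-\lambda,\qquad k_{ni}=q_i,\qquad k_{ij}=S_{ij},$$

and set $e_1=\operatorname{tr}S$ and $e_2=\frac12(e_1^2-\operatorname{tr}S^2)$. Then

$$
\begin{aligned}
Q_{nn}&=-e_2,\qquad Q_{ni}=-P_i,\qquad P\equiv(e_1-S)q,\\
Q^j{}_i&=\left[\lambda(e_1-S)+e_2-e_1S+S^2+|q|^2\right]^j{}_i-q^jq_i .
\end{aligned}\tag{4}
$$

The Codazzi tensor has components

$$
\begin{aligned}
C_{ni}{}^j&=N^{-1}\partial_tS_i{}^j+(S-\lambda)_i{}^l\theta_l{}^j-D_iq^j-q_iD^j\ln N-q^jD_i\ln N,\\
C_{nin}&=N^{-1}\dot q_i+\theta_i{}^lq_l+D_i\lambda+(\lambda-S)_i{}^lD_l\ln N,\\
C_{ijn}&=D_iq_j-D_jq_i-[\theta,S]_{ij},\\
C_{ijl}&=D_iS_{jl}-D_jS_{il}+q_i\theta_{jl}-q_j\theta_{il}.
\end{aligned}\tag{5}
$$

On a flat FLRW background, $q_i=0$ and $S^j{}_i=\kappa\delta^j_i$, where $\kappa=b/a^2>0$ and $b$ is the bending function. Equation (2) reduces to $\dot\kappa=H(\lambda-\kappa)$. With $\alpha=d\ln b/d\ln a$, we have

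$$\lambda=(\alpha-1)\kappa,\qquad \ell\equiv\kappa-\lambda=(2-\alpha)\kappa,$$

and Eq. (1) becomes

$$H^2=\frac{8\pi G}{3}\rho+\kappa^2,\qquad \dot H=-4\pi G(\rho+p)-\kappa\ell .\tag{6}$$

This is the background of Ref. [9], with $w=(1-2\alpha)/3$. The phantom divide lies at $\alpha=2$, where $\ell=0$.

Throughout, $\rho$ and $p$ refer to the total ordinary and dark matter, with $\rho+p>0$. We write $\Omega=\kappa^2/H^2$, and a prime denotes $d/d\ln a$.

## III. The scalar perturbation system

### A. Linearized Einstein–Codazzi equations

In Newtonian gauge, $N=1+\Psi$ and $\gamma_{ij}=a^2(1-2\Phi)\delta_{ij}$. The most general scalar perturbation of $k_{\mu\nu}$ contains four functions,

$$\delta\lambda,\qquad q_i=\partial_iq,\qquad \delta S^j{}_i=\xi\,\delta^j_i+\partial_i\partial_js .$$

We take a Fourier mode with $k\neq0$ and insert $\theta^j{}_i=(H-H\Psi-\dot\Phi)\delta^j_i$ into Eq. (5). The component $C_{ijn}$ vanishes identically, and the others give

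$$\dot\xi+H(\xi-\delta\lambda)=\ell\dot\Phi,\tag{7a}$$

$$\dot s+Hs=q/a^2,\tag{7b}$$

$$\dot q+Hq+\delta\lambda=\ell\Psi,\tag{7c}$$

$$\xi+Hq=0.\tag{7d}$$

The first two are the coefficients of $\delta_i^j$ and $\partial_i\partial_j$ in $C_{ni}{}^j$. From Eq. (4),

$$
\begin{aligned}
\delta Q^0{}_0&=2\kappa\,\delta e_1,\qquad \delta Q^0{}_i=2\kappa q_i,\\
\delta Q^j{}_i&=(2\kappa\,\delta\lambda+\alpha\kappa\,\delta e_1)\delta^j_i-\alpha\kappa\,\delta S^j{}_i ,
\end{aligned}\tag{8}
$$

with $\delta e_1=3\xi-k^2s$.

For the matter, we write $\delta T^0{}_i=(\rho+p)\partial_iv$ and $\Pi=(\rho+p)\sigma$, where $\sigma$ is the anisotropic stress of Ref. [14]. The comoving density is $\rho\Delta=\delta\rho-3H(\rho+p)v$. The $00$, $0i$ and traceless parts of Eq. (1) read

$$\frac{k^2}{a^2}\Phi+3H(\dot\Phi+H\Psi)=-4\pi G\,\delta\rho-\kappa(3\xi-k^2s),\tag{9a}$$

$$\dot\Phi+H\Psi=\kappa q-4\pi G(\rho+p)v,\tag{9b}$$

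$$k^2(\Phi-\Psi)=12\pi Ga^2\Pi+\alpha\kappa a^2k^2s.\tag{9c}$$

### B. Solution for the extrinsic response

Eliminating $\xi$ and $\delta\lambda$ from Eq. (7a) with Eqs. (7c) and (7d), we find

$$\dot H\,q=-\ell(\dot\Phi+H\Psi).\tag{10}$$

When Eqs. (6) and (9b) are substituted, the terms $\kappa\ell q$ cancel and leave $(\rho+p)(q+\ell v)=0$. Hence

$$q=-\ell v,\qquad \xi=H\ell v,\qquad \delta\lambda=\ell\Psi+\partial_t(\ell v)+H\ell v .\tag{11}$$

The extrinsic sector is therefore forced to move with the total matter.

Only $s$ remains. In terms of $\varphi\equiv\kappa a^2s$, Eqs. (7b) and (9) become

$$\dot\varphi=(\alpha-1)H\varphi+(\alpha-2)\kappa^2v,\tag{12a}$$

$$k^2(\Phi-\varphi)=-4\pi Ga^2\rho\Delta,\tag{12b}$$

$$k^2(\Phi-\Psi-\alpha\varphi)=12\pi Ga^2\Pi .\tag{12c}$$

These equations hold at every wavelength, for any bending history and any mixture of matter and radiation. They contain no adjustable coupling and no division by $1+w$.

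### C. Bianchi consistency and sufficiency

We now prove the converse: every solution of Eqs. (12) with conserved matter solves all the linearized scalar equations.

Define $q$, $\xi$ and $\delta\lambda$ by Eq. (11), and set $s=\varphi/\kappa a^2$. Equations (7b)–(7d) and (9c) hold by construction. Let

$$M\equiv\dot\Phi+H\Psi-\dot Hv .$$

Then Eq. (9b) is equivalent to $M=0$, and Eq. (7a) is equivalent to $\ell M=0$. Once $M=0$, Eq. (9a) follows from Eq. (12b).

Matter conservation reads

$$
\begin{aligned}
a^{-3}\partial_t(a^3\delta\rho)&=-3H\delta p+(\rho+p)\left(k^2v/a^2+3\dot\Phi\right),\\
a^{-3}\partial_t\!\left[a^3(\rho+p)v\right]&=-\delta p-(\rho+p)\Psi+\Pi .
\end{aligned}
$$

These combine into

$$a^{-3}\partial_t(a^3\rho\Delta)=(\rho+p)\left(k^2v/a^2+3M\right)-3H\Pi .\tag{13}$$

Equations (12a) and (12c) give

$$k^2\partial_t[a(\Phi-\varphi)]=ak^2(\dot\Phi+H\Psi+\kappa\ell v)+12\pi Ga^3H\Pi .$$

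By Eq. (12b), this equals $-4\pi Ga^3$ times Eq. (13). The $\Pi$ terms cancel, and Eq. (6) yields

$$\left[k^2+12\pi Ga^2(\rho+p)\right]M=0 .$$

Thus $M=0$. All the Codazzi equations hold, so $Q_{\mu\nu}$ is conserved by Eq. (3). The residual of Eq. (1) is then conserved and consists only of an isotropic spatial stress. Its gradient must vanish, so it is zero for $k\ne0$. This establishes the equivalence.

### D. Status of the $\beta_0$ prescription

The response of Ref. [9] has $\delta Q^0{}_i=0$, no traceless stress, and $\delta Q^0{}_0=6\beta_0\kappa^2(3\alpha-1)\Psi$. Consider pressureless matter and $\alpha>1$.

By Eq. (8), the first two properties require $q=s=0$. Equation (7d) then gives $\xi=0$, so $\delta Q^0{}_0=0$. Together with Eq. (11), this implies

$$(\alpha-2)\,v=0,\qquad \beta_0\Psi=0 .$$

If $\alpha\ne2$ on an interval, then $v=0$ there, and the Euler equation $\dot v=-\Psi$ gives $\Psi=0$. If $\beta_0\neq0$, we have $\Psi=0$ directly. In either case Eqs. (12) and $M=0$ force $\Phi=\Delta=v=0$.

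The prescription therefore admits nonzero perturbations only for $\alpha\equiv2$ and $\beta_0=0$, which is $\Lambda$CDM. The same argument covers the response of Ref. [8]. This settles the compatibility question raised in Ref. [9], whose source file already remarks that the prescription is not generically conserved.

## IV. Growth and lensing in the $\mu$–$\Sigma$ parametrization

We now take pressureless matter, with $\Omega_m=1-\Omega$. Equation (13) gives $\dot\Delta=k^2v/a^2$, and $\dot v=-\Psi$. Define $X=k^2\varphi/(a\kappa)^2$, which is $-3/2$ times the comoving density contrast of the extrinsic sector. Equations (12) then become

$$\Delta''+\left(\tfrac12\Omega_m+\alpha\Omega\right)\Delta'=\tfrac32\Omega_m\Delta+(\alpha-1)\Omega X,\tag{14a}$$

$$X'+(\alpha-1)X=(\alpha-2)\Delta' .\tag{14b}$$

The wavenumber has dropped out exactly.

We use the usual definitions $k^2\Psi=-4\pi Ga^2\mu\rho\Delta$ and $k^2(\Phi+\Psi)=-8\pi Ga^2\Sigma\rho\Delta$. Equations (12b) and (12c) give

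$$\mu=1+(\alpha-1)\epsilon,\qquad \Sigma=1+\tfrac12(\alpha-2)\epsilon,\qquad \epsilon\equiv\frac{2\Omega X}{3\Omega_m\Delta}.\tag{15}$$

Eliminating $\epsilon$, we obtain

$$\boxed{\,2(1+3w)(\Sigma-1)=3(1+w)(\mu-1)\,}\tag{16}$$

for any initial conditions. In particular, $\Sigma=1$ at every phantom crossing.

To select the growing mode, suppose that $\alpha=\alpha_\infty+O(a)$ as $a\to0$, with $\alpha_\infty>1$. In the variable $\ln a$, Eqs. (14) have constant coefficients up to terms of order $a$, with exponents $1$, $-3/2$ and $1-\alpha_\infty$.

Since $1$ is the largest exponent, the Volterra equation for $(\Delta,\Delta',X)/a$, integrated from $a=0$, has an integrable kernel. It has a unique bounded solution with

$$\Delta/a\to1,\qquad \Delta'/\Delta\to1,\qquad X/\Delta\to(\alpha_\infty-2)/\alpha_\infty .\tag{17}$$

For this mode, $\mu$ and $\Sigma$ depend on time alone and are fixed by the background.

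The homogeneous solution $X\propto1/(a\kappa)$ of Eq. (14b) diverges in the past and is excluded by Eq. (17). At $\alpha=2$ it corresponds to $\varphi\propto a$, the analogue of the slip mode found in Cotton gravity [13].

### A. Constant EoS

For constant $\alpha>1$, let $\nu=2\alpha-1=-3w$ and $x=\Omega/\Omega_m\propto a^\nu$. We expand $\Delta=a\sum_jd_jx^j$ and write $p_j=1+j\nu$. Equation (14b) fixes the corresponding coefficient of $X$ as $(\alpha-2)p_jd_j/(p_j+\alpha-1)$.

Multiplying Eq. (14a) by $1+x$, we obtain

$$(p_{j+1}-1)\left(p_{j+1}+\tfrac32\right)d_{j+1}=-\frac{p_j(p_j+1)(p_j+2\alpha-2)}{p_j+\alpha-1}\,d_j .$$

Since $p_j+2\alpha-2=p_{j+1}-1$, this simplifies to

$$\frac{d_{j+1}}{d_j}=-\frac{(1+j\nu)(2+j\nu)}{(\alpha+j\nu)(\nu+\frac52+j\nu)} .$$

The growing mode is therefore

$$\Delta=a\;{}_3F_2\!\left(1,\frac1\nu,\frac2\nu;\ \frac\alpha\nu,\,1+\frac{5}{2\nu};\ -x\right),\tag{18}$$

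continued analytically to all $x>0$. At $\alpha=2$ it reduces to the $\Lambda$CDM expression $a\,{}_2F_1(1,\frac13;\frac{11}6;-x)$.

Writing $f\equiv\Delta'/\Delta=\Omega_m^\gamma$, the early-time growth index is

$$\gamma=-\nu d_1=\frac{-24w}{(1-3w)(5-6w)} .\tag{19}$$

Smooth DE gives $3(1-w)/(5-6w)$ [15]. Both equal $6/11$ at $w=-1$, where the slope of Eq. (19) is $6.5$ times larger.

### B. Phantom phase and CPL parametrization

For a time-dependent history we can bound the response. Assume $\alpha_\infty>2$, and $\alpha\ge2$ up to the epoch considered. Define

$$r=X/\Delta,\qquad B=\tfrac12\Omega_m+\alpha\Omega,\qquad \zeta=\Omega_m^{1/3},\qquad F=\zeta^2 .$$

Using Eqs. (14) and $\Omega_m'=-(2\alpha-1)\Omega_m\Omega$, we find

$$
\begin{aligned}
r'+(\alpha-1+f)\,r&=(\alpha-2)f,\\
(1-r)'+(\alpha-1+f)(1-r)&=(\alpha-1)(1-f)+2f,\\
(1-f)'+(1+f+B)(1-f)&=\Omega\,[2+(\alpha-1)(1-r)],\\
(f-F)'+(f+F+B)(f-F)&=(\alpha-1)\Omega r+F\left[\tfrac12\zeta(1-\zeta)(3+\zeta)+\tfrac13(\alpha-2)\Omega\right].
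\end{aligned}
$$

By Eq. (17), both $r$ and $1-r$ are positive at early times. The last two equations then have positive sources and damping coefficients tending to $5/2$. Their bounded solutions are integrals of the sources against positive kernels, so $1-f$ and $f-F$ are positive as well.

While all four quantities are positive, every source is nonnegative, so none of them can reach zero. Hence

$$\Omega_m^{2/3}<f<1,\qquad 0<r<1 .\tag{20}$$

By Eq. (15), $\mu>1$ throughout the phantom phase, including at the crossing.

Equation (14b) integrates to

$$r(a)=\int_0^a f(\tilde a)\,\frac{\tilde a\,\Delta(\tilde a)}{a\,\Delta(a)}\,\frac{d\kappa(\tilde a)}{\kappa(a)},$$

where $d\kappa\ge0$. Since $F$ decreases with time, Eq. (20) gives $F(a)<f(\tilde a)<1$, and therefore $\tilde a/a\le\Delta(\tilde a)/\Delta(a)\le(\tilde a/a)^{F(a)}$. It follows that

$$F J_2\le r\le J_{1+F},\qquad J_p\equiv\int_0^a\left(\frac{\tilde a}{a}\right)^p\frac{d\kappa(\tilde a)}{\kappa(a)} .\tag{21}$$

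For the Chevallier–Polarski–Linder (CPL) form $w=w_0+w_a(1-a)$ [16], set

$$m=-\tfrac32(1+w_0+w_a),\qquad a_c=1+\frac{1+w_0}{w_a},$$

and suppose that $m>0$ and $0<a_c<1$. Then $\alpha-2=m(1-a/a_c)$ and $\kappa\propto a^me^{-ma/a_c}$. At the crossing $a=a_c$,

$$J_p=m\int_0^1y^{p+m-1}(1-y)e^{m(1-y)}dy=\sum_{j\ge0}\frac{(j+1)\,m^{j+1}}{(p+m)_{j+2}},\tag{22}$$

where $(\cdot)_j$ is the rising factorial. Equations (15) and (21) finally give

$$\tfrac23x_cF_cJ_2\le\mu(a_c)-1\le\tfrac23x_cJ_{1+F_c},\tag{23}$$

with

$$x_c=\frac{1-\Omega_{m0}}{\Omega_{m0}}\,a_c^{3+2m}e^{3(1+w_0)},\qquad F_c=(1+x_c)^{-2/3}.$$

## V. Gravitational waves and a nonlinear completion

### A. The tensor obstruction

Let $\gamma_{ij}=a^2(\delta_{ij}+\chi_{ij})$ and $\delta S^j{}_i=s_{ij}$, with both tensors transverse and traceless. In the absence of tensor matter stress, Eq. (1) and $C_{ni}{}^j=0$ give

$$\ddot\chi_{ij}+3H\dot\chi_{ij}+\frac{k^2}{a^2}\chi_{ij}=2\alpha\kappa s_{ij},\qquad \dot s_{ij}+Hs_{ij}=-\tfrac12\ell\dot\chi_{ij}.\tag{24}$$

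The spatial Codazzi equation adds $\partial_is_{jl}=\partial_js_{il}$. Its divergence gives $k^2s_{jl}=0$, and hence $\ell\dot\chi_{ij}=0$.

If $w\ne-1$ at any instant, then $\dot\chi_{ij}=0$ on an interval. The wave equation forces $\chi_{ij}=0$ on that interval, and by uniqueness at all times. Equations (1) and (2) thus admit linear gravitational waves only when $w\equiv-1$.

The obstruction persists nonlinearly, as follows from the algebraic argument of Refs. [10,11]. The Ricci identity applied to Eq. (2) gives

$$k_\sigma{}^\tau R_{\mu\nu\rho\tau}+k_\mu{}^\tau R_{\nu\sigma\rho\tau}+k_\nu{}^\tau R_{\sigma\mu\rho\tau}=0 .\tag{25}$$

Its contraction states that $k$ commutes with the Ricci tensor. Since $Q$ is polynomial in $k$, Eq. (1) implies that $k$ commutes with $T$. For a perfect fluid with $\rho+p>0$, the velocity $u$ is therefore an eigenvector of $k$.

Choose an orthonormal eigenframe, with eigenvalues $(\lambda,k_1,k_2,k_3)$. Equation (25) and the first Bianchi identity give, without summation,

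$$(k_j-\lambda)R_{i0ij}=0,\qquad (k_2-\lambda)R_{0312}+(k_3-\lambda)R_{0231}=0,$$

together with the cyclic permutations of the second relation. If every $k_i\neq\lambda$, these force $R_{0ijl}=0$, so the magnetic Weyl tensor vanishes in the matter frame.

By Eq. (4), the principal extrinsic pressures satisfy $8\pi G(\rho_{\rm ext}+p_1)=(k_1-\lambda)(k_2+k_3)$, and cyclically. The magnetic Weyl tensor thus vanishes wherever all three pressures differ from $-\rho_{\rm ext}$.

### B. A determined covariant system

Equation (2) imposes twenty conditions on ten functions. It is not required by the existence of an embedding, because the general Codazzi relation only identifies $C_{\mu\nu\rho}$ with components of the bulk curvature.

Indeed, any pair $(g,k)$ is induced at $y=0$ by the bulk metric

$$dy^2+\left(g_{\mu\nu}-2yk_{\mu\nu}+y^2k_{\mu\rho}k^\rho{}_\nu\right)dx^\mu dx^\nu .$$

This metric has ${}^5R_{\mu y\nu y}=0$ at $y=0$. By the Gauss equation, its tangential Einstein tensor there is exactly $G_{\mu\nu}+Q_{\mu\nu}$.

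We may therefore keep Eq. (1) and only part of Eq. (2). Take conserved irrotational dust, with unit velocity $u_\mu=-\partial_\mu\tau$, and impose

$$\boxed{\,G_{\mu\nu}+Q_{\mu\nu}=8\pi G\rho\,u_\mu u_\nu,\qquad u^\mu C_{\mu\langle\nu\rho\rangle}=0,\qquad k_{\mu\nu}u^\mu u^\nu=-\lambda(\tau).\,}\tag{26}$$

Angle brackets denote the spatial, symmetric, traceless part. The prescribed function $\lambda(\tau)$ takes the place of $\alpha(a)$, and no new parameter appears.

Every irrotational dust solution of Eqs. (1) and (2) locally solves Eqs. (26). To see this, use comoving coordinates with $t=\tau$ and $N=1$. The eigenvector property gives $q_i=0$, and $C_{nin}=0$ then gives $D_i\lambda=0$.

In the same coordinates, the Bianchi identity for Eqs. (26) requires

$$\dot e_2+\Theta e_2-D_iP^i-\theta^i{}_jQ^j{}_i=0,\qquad \dot P_i+\Theta P_i+D_jQ^j{}_i=0 .\tag{27}$$

On FLRW, the first equation is $6\kappa[\dot\kappa+H(\kappa-\lambda)]=0$. All the backgrounds of Sec. II are thus retained. The Einstein constraints are

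$${}^{(3)}\!R+\Theta^2-\theta_{ij}\theta^{ij}=16\pi G\rho+2e_2,\qquad D_j\theta^j{}_i-D_i\Theta=P_i .\tag{28}$$

We now show that the initial value problem is solvable. Let $\lambda$ be analytic, and choose analytic data $(\gamma_{ij},\theta_{ij},S_{ij})$ with $S$ positive definite. Then $e_1-S$ is invertible, so Eqs. (28) determine $\rho$ and $q_i$ algebraically. We restrict to data with $\rho>0$, which is an open condition.

The time derivatives are fixed successively:

1. The second equation in (26) gives the traceless part of $\dot S_{ij}$.
2. A term $z\gamma_{ij}$ in $\dot S_{ij}$ contributes $2e_1z$ to $\dot e_2$. The first of Eqs. (27) therefore gives the trace.
3. The second of Eqs. (27) gives $\dot q_i$, since $e_1-S$ is invertible.
4. The spatial Ricci equations give $\ddot\gamma_{ij}$, and dust conservation gives $\dot\rho=-\Theta\rho$.

This is a Cauchy–Kovalevskaya system, of second order in $\gamma_{ij}$ and first order in $(\rho,S,q)$. It has a unique local analytic solution.

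It remains to check that the constraints propagate. The residual $E_{\mu\nu}$ of the Einstein equation is conserved by Eqs. (27). The spatial Ricci equations imply $E_{ij}=\gamma_{ij}E_{00}$. Conservation is then a homogeneous Cauchy–Kovalevskaya system for $(E_{00},E_{0i})$ with zero data, so $E_{\mu\nu}=0$.

No step divides by $S-\lambda$, so the phantom crossing is regular at the nonlinear level. Moreover, every analytic linear perturbation is locally tangent to a family of exact solutions. One adds a multiple of it to the free data $(\gamma,\theta,S)$, solves Eqs. (28), and applies the same theorem with the amplitude as a parameter.

### C. Linear spectrum

We linearize Eqs. (26) in comoving coordinates, where $\delta\lambda=0$. By Eq. (3), the energy equation becomes $\kappa\,C_{ni}{}^i=0$. The whole symmetric part of $C_{nij}$ therefore vanishes:

$$\partial_t\delta S^j{}_i+H\delta S^j{}_i+\ell\,\delta\theta^j{}_i=a^{-2}\partial_{(i}q_{j)} .\tag{29}$$

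*Tensor modes.* These obey Eqs. (24) with no further constraint. The coupling to $s_{ij}$ is of lower order, so gravitational waves propagate at the speed of light.

For the other modes, define

$$U_i=2q_i,\qquad V_i=\kappa^{-1}\left(\partial_i\delta e_1-\partial_j\delta S^j{}_i\right).$$

Equation (8) and the momentum equation in (27) give the evolution of $U_i$. For $V_i$, we take the gradient of the trace of Eq. (29) minus its divergence, and use the momentum constraint in (28). The result is

$$
\begin{aligned}
U_i'+(\alpha+1)U_i&=-\alpha\sqrt\Omega\,V_i,\\
V_i'+(\alpha-1)V_i&=(2-\alpha)\sqrt\Omega\,U_i+\frac{k^2}{4a^2H\kappa}U_i^\perp ,
\end{aligned}\tag{30}
$$

where $\perp$ denotes the transverse part.

*Vector modes.* At large $k$, Eqs. (30) describe waves with

$$c_V^2=\frac\alpha4=\frac{1-3w}{8}.\tag{31}$$

They are gradient stable and subluminal for $-7/3<w<1/3$.

*Scalar modes.* The last term in Eq. (30) is absent, and

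$$\tfrac12(U^2+V^2)'=-(\alpha+1)U^2-2(\alpha-1)\sqrt\Omega\,UV-(\alpha-1)V^2 .$$

For $\alpha>1$ and $\Omega\le1$, minus the right-hand side is a quadratic form with trace $2\alpha$ and determinant at least $2(\alpha-1)$. Its smaller eigenvalue is at least the ratio of determinant to trace, and hence at least $1-1/\alpha$. Therefore

$$\sqrt{U^2+V^2}\,\Big|_a\le\sqrt{U^2+V^2}\,\Big|_{a_1}\exp\left[-\int_{a_1}^a\left(1-\frac1\alpha\right)d\ln\tilde a\right].\tag{32}$$

For scalar modes $\kappa V_i=2\partial_i\xi$, so Eqs. (5) and (29) show that $U=V=0$ is equivalent to the full Codazzi equation. The solutions of Sec. III thus form an invariant subspace. Departures from it decay for $w<-1/3$, uniformly in $k$ and on both sides of the phantom divide.

The remaining scalar equations are the trace of Eq. (29) and the Raychaudhuri equation,

$$\partial_t\delta e_1+H\delta e_1=\ell\dot\Delta+a^{-2}\partial_iq_i,\qquad \ddot\Delta+2H\dot\Delta=4\pi G\rho\Delta-\lambda\,\delta e_1 .$$

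The wavenumber enters only through the source $\partial_iq_i$, so there is no scalar gradient instability. For $q_i=0$ and $X=-\delta e_1/\kappa$ these reproduce Eqs. (14), which checks that result in a second gauge.

This spectrum resembles that of elastic DE [17] with zero longitudinal sound speed. That a vanishing sound speed permits a phantom crossing is known from Ref. [18]. In the present model it follows from the Codazzi equation.

### D. Spherical collapse

The scalar response also has an exact nonlinear form in spherical symmetry; earlier spherical solutions of such models appear in Ref. [19]. Let $R(t,\varrho)$ and $W(t,\varrho)$ obey

$$\ddot R=-\frac{G\mathcal M(\varrho)}{R^2}+\lambda(t)W,\qquad \dot W=\lambda(t)\dot R,\tag{33}$$

whose first integral is $\dot R^2-2G\mathcal M/R-W^2=2E(\varrho)$. With the subscript $\varrho$ denoting a radial derivative, take $q_i=0$ and

$$ds^2=-dt^2+\frac{R_\varrho^2\,d\varrho^2}{1+2E}+R^2d\omega^2,\qquad S=\operatorname{diag}\left(\frac{W_\varrho}{R_\varrho},\frac WR,\frac WR\right),$$

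where $d\omega^2$ is the metric of the unit sphere.

The first line of Eq. (5) reduces to $\dot W=\lambda\dot R$ and its radial derivative. The other lines vanish identically. The radial Einstein equation is $2R\ddot R+\dot R^2-2E=2\lambda WR+W^2$, which follows from Eq. (33). The $00$ equation gives $\rho=\mathcal M_\varrho/4\pi R^2R_\varrho$, and the angular equation follows from the Bianchi identity.

Up to shell crossing, Eq. (33) therefore solves both the original and the completed systems for any bending history.

## VI. Results and discussion

Table I evaluates Eq. (23) at the mean CPL parameters of Ref. [9]. The entries come from summing Eq. (22), with the bounds rounded outward. They are analytic bounds for each fixed history, not confidence intervals.

**Table I.** Response at the phantom crossing, where $\Sigma=1$ exactly.

| History from Ref. [9] | $(w_0,\,w_a,\,\Omega_{m0})$ | $z_c$ | $x_c$ | $J_2$ | $J_{1+F_c}$ | $\mu(z_c)-1$ |
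|---|---|---|---|---|---|---|
| CMB+DESI | $(-0.47,-1.55,0.348)$ | 0.52 | 0.728 | 0.174 | 0.211 | 0.058–0.103 |
| +PantheonPlus | $(-0.848,-0.54,0.3108)$ | 0.39 | 0.883 | 0.082 | 0.107 | 0.031–0.063 |
| +Union3 | $(-0.690,-0.97,0.3256)$ | 0.47 | 0.771 | 0.126 | 0.157 | 0.044–0.082 |
| +DES-Dovekie | $(-0.821,-0.64,0.3126)$ | 0.39 | 0.893 | 0.094 | 0.123 | 0.036–0.074 |

At the same epoch, the prescription of Ref. [9] gives $\mu-1\simeq-15\beta_0(a\kappa/k)^2$. For $\beta_0\le0.3$ and a galaxy-survey scale $k=300H_0$, its magnitude is below $2\times10^{-5}$. The derived response is more than a thousand times larger and has the opposite sign. All four histories also satisfy $0<c_V^2<1$ up to the present.

The main conclusions are these:

- **Scalar sector.** Equations (12) are equivalent to the full linearized scalar system and replace the $\beta_0$ prescription.
- **Observable signature.** The expansion history fixes growth and lensing on all linear scales. Equation (16), with $\mu>1$ at the crossing, distinguishes the model from smooth DE with the same $w(a)$.
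- **Tensor sector.** The full Codazzi condition cannot accommodate both gravitational waves and $w\neq-1$. The completed system (26) accommodates both.

*Caveats.* We have not refitted the data. The parameters in Table I were obtained with the earlier response and may shift when Eqs. (12) are used.

The completion is a choice of field equations, formulated for irrotational dust. We do not derive it from an action, so we make no claim about ghosts. Existence is proved locally for analytic data, and well-posedness in Sobolev spaces is not addressed.

The completion also relaxes the mixed confinement condition of Ref. [9], because a nonzero trace of $C_{\mu\nu\rho}$ represents a bulk flux. This trace vanishes at first order for gravitational waves and for the scalar modes of Sec. III, but not in general.

## VII. Final remarks

The embedding equations determine the scalar perturbations of extrinsic-curvature DE once the bending history and initial data are given. The resulting response is conserved, regular at the phantom divide, and of order several percent on subhorizon scales for the fitted histories. This supplies the extension to growth and lensing sought in Ref. [9].

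The same equations exclude gravitational waves whenever the extrinsic term differs from a cosmological constant. Retaining only the conditions in Eq. (26) restores them and leaves the background and the scalar growing mode unchanged.

The bending history itself remains free. Since solutions exist for every analytic $\lambda(\tau)$, it cannot be derived from these four-dimensional equations and requires additional bulk dynamics. A joint analysis of expansion, redshift-space distortions and weak lensing with Eqs. (12) can nevertheless test the model without that input.
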